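\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\E}{\vec{E}}
\newcommand{\e}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Coincidences among torsors on spanning trees]{Coincidences among the Bernardi and rotor-routing torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each vertex $v$ of a ribbon graph $G$ gives two simply transitive actions of $\Pic^0(G)$ on the spanning trees of $G$: the Bernardi action $\beta_v$ and the rotor-routing action $r_v$. Baker and Wang showed that all of these actions are equal when $G$ is planar. We determine every equality among them for an arbitrary ribbon graph, with multiple edges and cut vertices allowed. We prove that $\beta_v=\beta_w$ if and only if $r_v=r_w$, and that this happens exactly when all paths from $v$ to $w$ are homologous in the surface of $G$. We also give a combinatorial criterion for $\beta_v=r_w$. In particular, if $G$ has no cut vertex then $\beta_v=r_v$ at a single vertex forces $G$ to be planar. This strengthens the solutions of the Baker--Wang conjecture by Ding and by Shokrieh and Wright.

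\medskip

We then characterize the pairs of ribbon structures on a graph which have the same torsors. The Bernardi torsors determine the genus if the graph is simple or has no cut vertex. For general multigraphs, the Bernardi and rotor-routing torsors together do not determine it.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected loopless graph with $n$ vertices. Kirchhoff's theorem says that the set $S(G)$ of spanning trees has as many elements as the Picard group $\Pic^0(G)$, and Ellenberg asked whether this equality comes from a natural simply transitive action. Two such actions, or \emph{torsor structures}, have been studied in detail. Both require a ribbon structure on $G$ and a base vertex $v$. The rotor-routing action $r_v$ is due to Holroyd et al.\ \cite{HLM}. The Bernardi action $\beta_v$ was built by Baker and Wang \cite{BW} from a bijection of Bernardi \cite{Ber}.

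\medskip

A ribbon graph thus carries $2n$ torsors, and one would like to know which of them are the same. Chan, Church and Grochow \cite{CCG} proved that the $r_v$ are all equal exactly when the ribbon graph is planar. Baker and Wang proved the same for the $\beta_v$, showed that $\beta_v=r_v$ in the planar case, and conjectured that a simple non-planar ribbon graph has some vertex with $\beta_v\ne r_v$. Their conjecture was proved independently by Ding \cite{Ding} and by Shokrieh and Wright \cite{SW}. The latter paper also treats multigraphs containing a non-planar theta subgraph (there called a proper witness pair), and gives an example where the two torsors agree at one vertex but not at another. McDonough \cite{McD} observed that $\beta_v=r_w$ in some non-planar examples with two vertices $v,w$. Other work has characterized the planar torsor \cite{GM}, and has found canonical actions in higher genus on objects other than spanning trees \cite{BDK,Tot}.

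\medskip

The non-planar theorems just quoted assert that \emph{some} pair of torsors differs. In this paper we decide the question for \emph{every} pair. Let $\Sigma$ be the closed oriented surface determined by the ribbon structure. Call $G$ \emph{nonseparable} if it has no cut vertex. A \emph{theta} is a subgraph made of three internally disjoint paths between two \emph{branch vertices}. We prove the following.

\begin{enumerate}
\item (Theorem~\ref{thm:base}) For any vertices $v$ and $w$, we have $\beta_v=\beta_w$ if and only if $r_v=r_w$, if and only if all paths from $v$ to $w$ are homologous in $\Sigma$.
\item (Theorem~\ref{thm:nonsep}) If $G$ is nonseparable, then $\beta_v=r_w$ if and only if every non-planar theta has branch vertices $v$ and $w$. Consequently the number of distinct torsors is $1$, $2n-2$ or $2n$.
\item (Theorem~\ref{thm:general}) For arbitrary $G$, we have $\beta_v=r_w$ if and only if the condition in (2) holds block by block and the blocks satisfy an explicit condition at the cut vertices.
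\end{enumerate}

Taking $v=w$, we find that a single non-planar theta forces $\beta_v\neq r_v$ at \emph{every} vertex. We also obtain the complete list of ribbon multigraphs with $\beta_v=r_v$ for all $v$ (Corollary~\ref{cor:conj}).

\medskip

Since the torsors detect planarity, Chan asked whether they detect the genus. McDonough \cite{McD} showed that the actions alone do not. He also stated \cite[Theorem~5]{McD} that the genus of a loopless ribbon multigraph is determined by the underlying graph together with all the $r_v$. The Bernardi analogue is left open there. We show:

\begin{enumerate}
\setcounter{enumi}{3}
\item (Theorem~\ref{thm:torelli}) Two ribbon structures on $G$ have the same Bernardi torsors if and only if they have the same rotor-routing torsors, and such pairs can be described explicitly. If $G$ is simple or nonseparable, the two structures have the same genus.
\end{enumerate}

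The hypothesis in the last sentence cannot be dropped. Example~\ref{ex:genus} gives ribbon structures of genus $2$ and $3$ on one multigraph with identical torsors of both kinds. In particular, \cite[Theorem~5]{McD} needs an additional hypothesis.

\medskip

Our main tool is a reciprocity law (Theorem~\ref{thm:recip}): moving the base vertex changes the Bernardi and rotor-routing torsors by \emph{opposite} amounts. It is expressed in terms of the angles between darts which Chan et al.\ \cite{CGM} introduced to study planar duality. We combine it with a calculation of both torsors on spanning trees that differ only at a leaf. The proofs recover the planarity and comparison theorems of \cite{CCG,BW,Ding,SW} without using them.

\medskip

Section~\ref{sec:background} fixes notation and recalls the two torsors. The reciprocity law is proved in Section~\ref{sec:recip}, and the calculation with leaves is carried out in Section~\ref{sec:leaf}. We prove (1) in Section~\ref{sec:base}, then (2) and (3) in Section~\ref{sec:compare}, and (4) in Section~\ref{sec:torelli}.

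\section{Background}\label{sec:background}

\subsection{Graphs, chains, and divisors}

Graphs are finite and connected, have at least two vertices, and may have parallel edges. They have no loops, which costs nothing by Remark~\ref{rem:loops}. Paths and cycles do not repeat vertices, and two parallel edges form a cycle.

Each edge gives two opposite \emph{darts} (directed edges) $h$ and $\bar h$. The tail and head of $h$ are $h^-$ and $h^+$. We write $\E_u$ for the set of darts \emph{at $u$}, that is, with tail $u$. The group of \emph{chains} is generated by the darts subject to $\bar h=-h$, and $\langle\ ,\ \rangle$ is the inner product for which the edges are orthonormal. A set of darts, a directed path or a directed cycle is identified with the sum of its darts.

A \emph{divisor} is an integer combination of vertices. Put $\partial h=(h^+)-(h^-)$ and $Z_1(G)=\ker\partial$. The \emph{principal} divisors are those of the form
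\[
\Delta f=\sum_u\sum_{h\in\E_u}\bigl(f(u)-f(h^+)\bigr)(u),\qquad f:V(G)\to\ZZ,
\]
and $\Pic^d(G)$ is the set of divisors of degree $d$ modulo principal divisors. We write $[D]$ for the class of a divisor $D$. For a chain $\xi$ we abbreviate $[\partial\xi]\in\Pic^0(G)$ to $[\xi]$. Note that $[\E_u]=0$.

The next lemma is a form of \cite[Lemma~5.3]{BW}; see also \cite{Ding,Tot}.

\begin{lemma}\label{lem:cut}
Let $\xi$ be a chain with coefficients in $\{0,\pm1\}$ such that $[\xi]=0$ and $\partial\xi\neq0$. Then there is a set $\emptyset\ne U\subsetneq V(G)$ such that every dart entering $U$ has coefficient $1$ in $\xi$. In particular, the support of $\xi$ meets every spanning tree.
\end{lemma}

\begin{proof}
Write $\partial\xi=\Delta f$. Then $f$ is not constant. Let $U$ be the set where it is maximal, and let $m$ be the number of darts entering $U$. The degree of $\Delta f$ on $U$ is at least $m$. The degree of $\partial\xi$ on $U$ is the sum of the coefficients of these $m$ darts, so each coefficient is $1$.
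\end{proof}

\subsection{Blocks}

A graph $G$ is \emph{nonseparable} if $G-u$ is connected for every vertex $u$. In such a graph any two darts at a vertex lie on a common cycle. By Menger's theorem, any two vertex sets of size at least two are joined by two disjoint paths.

\begin{lemma}\label{lem:star}
Let $G$ be nonseparable and $I,J\subseteq\E_u$. Then $[I]=[J]$ if and only if $\partial I=\partial J$ or $\{I,J\}=\{\emptyset,\E_u\}$. In particular:
\begin{enumerate}
\item $[I]=0$ if and only if $I$ is $\emptyset$ or $\E_u$.
\item $2[I]=0$ if and only if $I$ is $\emptyset$ or $\E_u$, or $I$ contains exactly half of the darts from $u$ to $y$ for every neighbor $y$ of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $[I]=[J]$ and $\partial I\ne\partial J$, and apply Lemma~\ref{lem:cut} to $I-J$. Since $G-u$ is connected, $U$ is $\{u\}$ or its complement, so $I-J=\pm\E_u$. The converse is clear. For (1) take $J=\emptyset$, and for (2) take $J=\E_u\setminus I$.
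\end{proof}

The \emph{blocks} of a graph are its maximal nonseparable subgraphs. They partition the edges, and two of them share at most one vertex. For a block $K$ and a vertex $x$, let $x_K$ be the vertex of $K$ nearest to $x$. Every path from $x$ to $K$ enters $K$ at $x_K$. The maps $T\mapsto T_K:=T\cap K$ identify $S(G)$ with $\prod_K S(K)$.

The map $x\mapsto x_K$ induces $\pi_K:\Pic^d(G)\to\Pic^d(K)$, and $\pi_K[\xi]$ is the class of the restriction of $\xi$ to $K$. The $\pi_K$ give an isomorphism $\Pic^0(G)\cong\bigoplus_K\Pic^0(K)$. Indeed, $\Pic^0(G)$ is the group of chains modulo cycles and cuts, and all three of these groups split over the blocks.

\subsection{Ribbon graphs}

A \emph{ribbon structure} is a permutation $\sigma$ of the darts whose orbits are the sets $\E_u$. Subgraphs inherit ribbon structures. For distinct $p,p'\in\E_u$, let $(p,p')$ be the set of darts strictly after $p$ and before $p'$ in the cyclic order, and let $(p,p']=(p,p')\cup\{p'\}$.

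The \emph{faces} are the orbits of $h\mapsto\sigma\bar h$. Attaching a disk along each face gives a closed oriented surface $\Sigma$, whose genus we call the \emph{genus} of $G$. We call $G$ \emph{planar} if the genus is $0$. See \cite{MT} for these notions.

The group $H_1(\Sigma,\ZZ)$ is $Z_1(G)$ modulo the faces. For a directed cycle $C=(h_i)$, let
\[
\nu(C)=\sum_i\,(\bar h_i,h_{i+1})
\]
be the sum of the darts leaving $C$ on its right side. Pushing $C$ off to that side shows that, up to a global sign, the intersection number of two cycles in $\Sigma$ is
\begin{equation}\label{eq:int}
C\cdot C'=\langle\nu(C),C'\rangle .
\end{equation}
This form is unimodular on $H_1(\Sigma,\ZZ)$, so its rank on $Z_1(G)$ is twice the genus.

\medskip

A theta is planar if and only if its three paths occur in opposite cyclic orders at the two branch vertices. Otherwise we call it \emph{twisted}. Equivalently, a theta is twisted if one of its paths has its two ends on opposite sides of the cycle formed by the other two. The following fact is well known; compare \cite{Ding,SW}.

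\begin{lemma}\label{lem:theta}
A nonseparable ribbon graph is planar if and only if it has no twisted theta.
\end{lemma}

\begin{proof}
Subgraphs of planar ribbon graphs are planar. If $G$ is not planar, an ear decomposition gives a planar nonseparable subgraph $H$ containing a cycle, and an ear $P$ with ends $x\neq y$, such that $H\cup P$ is not planar. Then $P$ leaves $x$ in one face of $H$ and reaches $y$ in another. The first face is bounded by a cycle $C$. If $y\notin C$, prolong $P$ inside $H-x$ until it first meets $C$. In either case we obtain a path from $x$ to another vertex of $C$ whose ends lie on opposite sides of $C$.
\end{proof}

Let $H$ and $K$ be distinct blocks with a common vertex $c$. For distinct darts $p,p'$ of $H$ at $c$, let $I_K(p,p')$ be the set of darts of $K$ in $(p,p')$. Call this set \emph{trivial} if it is empty or contains all darts of $K$ at $c$.
\begin{itemize}
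\item $H$ \emph{crosses} $K$ at $c$ if some $I_K(p,p')$ is nontrivial. This relation is symmetric: it says that two darts of $H$ alternate with two darts of $K$.
\item $H$ \emph{bisects} $K$ if every nontrivial $I_K(p,p')$ contains exactly half of the darts from $c$ to $y$, for every neighbor $y$ of $c$ in $K$.
\end{itemize}
Suppose a cycle $C\subseteq H$ enters $c$ along $\bar p$ and leaves along $p'$, and a cycle $C'\subseteq K$ enters along $\bar q$ and leaves along $q'$. Then \eqref{eq:int} becomes
\begin{equation}\label{eq:int2}
C\cdot C'=\mathbf 1_I(q')-\mathbf 1_I(q),\qquad I=I_K(p,p').
\end{equation}

\subsection{Torsors and rotor-routing}

Given a simply transitive action of $\Pic^0(G)$ on $S(G)$, a \emph{potential} for it is a map $f:S(G)\to\Pic^d(G)$ with $f(\gamma\cdot T)=\gamma+f(T)$. We write $f\equiv f'$ when $f-f'$ is constant on $S(G)$. Two simply transitive actions with potentials $f$ and $f'$ are equal if and only if $f\equiv f'$.

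Fix a vertex $v$ and a spanning tree $T$. The \emph{rotor} at $u\neq v$ is the first dart of the path in $T$ from $u$ to $v$. Place a chip at a vertex $x$. As long as the chip is at a vertex $u\ne v$, replace the rotor $h$ at $u$ by $\sigma h$ and move the chip to the head of $\sigma h$. By \cite{HLM}, the chip eventually reaches $v$, and the rotors then form a spanning tree $T'$. Moreover, the rule $[(x)-(v)]\cdot T=T'$ defines a simply transitive action of $\Pic^0(G)$. This action is $r_v$.

\subsection{The Bernardi process}

For a spanning tree $T$, put $\tau(h)=\sigma\bar h$ if $h$ lies in $T$, and $\tau(h)=\sigma h$ otherwise. The permutation $\tau$ is a single cycle on the darts, called the \emph{tour} of $T$. It describes a walk around a thickening of $T$. The tour visits the darts at each vertex in their cyclic order. Between a dart $h$ of $T$ and $\sigma h$, it visits exactly the darts whose tails lie in the branch of $T$ beyond $h$.

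Start the tour at a dart $a\in\E_v$. For each edge outside $T$, put a chip on the tail of whichever of its two darts is visited first. This gives a divisor $\beta_{(v,a)}(T)$ of degree $g=|E(G)|-|V(G)|+1$. The map $T\mapsto[\beta_{(v,a)}(T)]$ is a bijection from $S(G)$ to $\Pic^g(G)$; see \cite{Ber} and \cite[Sections~2--3]{BW}. The action $\beta_v$ is the one having this map as a potential. It does not depend on $a$ \cite[Theorem~4.1]{BW}.

\begin{remark}\label{rem:loops}
A loop adds a fixed chip to every Bernardi divisor, and in rotor-routing it returns the chip to the vertex it came from. Deleting loops therefore changes none of the torsors. To apply our results to a graph with loops, delete the loops before forming $\Sigma$.
\end{remark}

\section{A reciprocity law}\label{sec:recip}

In this section we write down potentials for both torsors and compute their dependence on the base vertex.

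Let $\kappa$ be a cyclic permutation of $\E_u$. An \emph{angle function} for $\kappa$ is a map $f:\E_u\to\Pic^0(G)$ such that
\[
f(\kappa h)-f(h)=[\kappa h]\qquad\text{for all }h\in\E_u .
\]
Such a function exists because $[\E_u]=0$, and it is unique up to an additive constant. Fix a function $\psi$ on the set of all darts which restricts to an angle function for $\sigma$ on each $\E_u$. For distinct $p,p'\in\E_u$, the difference $\psi(p')-\psi(p)$ is the class of $(p,p']$; this is the angle of \cite{CGM}. Put
\[
\chi(h)=\psi(\sigma^{-1}h)=\psi(h)-[h],\qquad \theta(h)=\psi(h)-\psi(\bar h).
\]
Since $\theta(\bar h)=-\theta(h)$, the map $\theta$ extends linearly to chains.

\begin{lemma}\label{lem:hom}
For every directed cycle $C$ we have $\theta(C)=[\nu(C)]$. The restriction of $\theta$ to $Z_1(G)$ factors through $H_1(\Sigma,\ZZ)$.
\end{lemma}

\begin{proof}
For any closed walk $W=(h_i)$ we have $\theta(W)=\sum_i\bigl(\psi(h_{i+1})-\psi(\bar h_i)\bigr)$ and $[W]=0$. If $W$ is a cycle, the sum is $[\nu(W)]+[W]$. If $W$ is a face, then $h_{i+1}=\sigma\bar h_i$ and the sum is $[W]$.
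\end{proof}

For a spanning tree $T$ with rotors $h_u$ pointing towards $v$, define
\[
R_v(T)=-\sum_{u\ne v}\psi(h_u).
\]
A step of rotor-routing which turns $h$ to $\sigma h$ adds $[\sigma h]$ both to the class of the chip and to the sum of $\psi$ over the rotors. So if routing a chip from $x$ to $v$ turns $T$ into $T'$, then $R_v(T')-R_v(T)=[(x)-(v)]$. Thus $R_v$ is a potential for $r_v$, as in \cite{CGM}.

\medskip

The same function $\psi$ controls the Bernardi tour. For darts $a$ and $b$, let $N_T(a,b)$ be the sum of the darts outside $T$ which the tour visits from $a$ up to, but not including, $b$.

\begin{lemma}\label{lem:tour}
Let $a\in\E_v$ and $b\in\E_w$, and let $P$ be the path in $T$ from $v$ to $w$. Then
\begin{align}
[N_T(a,b)]&=\theta(P)-[P]+\chi(b)-\chi(a),\label{eq:tour1}\\
\beta_{(v,a)}(T)-\beta_{(w,b)}(T)&=-\partial N_T(a,b).\label{eq:tour2}
\end{align}
\end{lemma}

\begin{proof}
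If $h$ is not in $T$, then $\chi(\tau h)-\chi(h)=[h]$. If $h$ is in $T$, then
\[
\chi(\tau h)-\chi(h)=\psi(\bar h)-\psi(h)+[h]=[h]-\theta(h).
\]
Sum these identities over the segment $X$ of the tour from $a$ up to, but not including, $b$. The darts of $T$ in $X$ form a walk in $T$ from $v$ to $w$, so their sum is the chain $P$. This gives \eqref{eq:tour1}.

Let $Y$ be the rest of the tour, so that the tours starting at $a$ and at $b$ are $XY$ and $YX$. An edge outside $T$ with both darts in $X$, or both in $Y$, contributes nothing to either side of \eqref{eq:tour2}. If $h\in X$ and $\bar h\in Y$, the edge contributes $(h^-)-(h^+)$ to both sides.
\end{proof}

Taking $v=w$ in the lemma shows that
\[
B_v(T):=[\beta_{(v,a)}(T)]-\chi(a)
\]
is independent of $a\in\E_v$. It is a potential for $\beta_v$.

\begin{theorem}\label{thm:recip}
Let $P$ be the path from $v$ to $w$ in a spanning tree $T$. Then
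\[
R_v(T)-R_w(T)=\theta(P),\qquad B_v(T)-B_w(T)=-\theta(P)+[(w)-(v)].
\]
Hence $B_v+R_v\equiv B_w+R_w$. In particular, $\beta_v=\beta_w$ if and only if $r_v=r_w$, and $\beta_v=r_w$ if and only if $\beta_w=r_v$.
\end{theorem}

\begin{proof}
Moving the root from $v$ to $w$ replaces the rotors $\bar h$, for $h\in P$, by the rotors $h$, and leaves the others alone. This gives the first formula. The second is Lemma~\ref{lem:tour}.
\end{proof}

\section{Moving a leaf}\label{sec:leaf}

Throughout this section $G$ is nonseparable. We show that when a leaf $u$ of a spanning tree is reattached, each torsor records a cyclic order on $\E_u$. Rotor-routing records the given order, and the Bernardi process records the order seen from the rest of the tree.

First note that \emph{an angle function $f$ determines its cyclic permutation $\kappa$}. Indeed, $f$ is injective by Lemma~\ref{lem:star}(1), so $\kappa^{-1}h$ is the unique dart at which $f$ takes the value $f(h)-[h]$.

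\medskip

Let $F$ be a spanning tree of $G-u$. For $h\in\E_u$, let $F+h$ be the spanning tree of $G$ obtained by adding the edge of $h$. In the tour of $F+h$, the darts at $u$ appear consecutively, immediately after $\bar h$ and beginning with $\sigma h$. Deleting them leaves a cyclic sequence which does not depend on $h$, and which we call the \emph{tour of $F$}. Number the darts at $u$ so that $\bar k_1,\dots,\bar k_d$ occur in this order in the tour of $F$. Define a cyclic permutation $\sigma_F$ of $\E_u$ by $\sigma_F(k_{i+1})=k_i$, with indices modulo $d$.

\begin{lemma}\label{lem:outer}
Any three darts at $u$, together with the paths of $F$ between their heads, form a theta with branch vertices $u$ and some $x$. The cyclic order of the three darts under $\sigma_F$ is opposite to that of the three paths at $x$. Every theta with branch vertex $u$ arises in this way for some $F$.

Consequently, $\sigma_F=\sigma|_{\E_u}$ for all $F$ if and only if $u$ is not a branch vertex of a twisted theta.
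\end{lemma}

\begin{proof}
Let $x$ be the median in $F$ of the three heads. For each of the three darts $k$, the corresponding path leaves $x$ either along $\bar k$ or along a dart of $F$ beyond which the tail of $\bar k$ lies. So the tour meets the three darts $\bar k$ in the cyclic order of the paths at $x$. Conversely, removing a branch vertex $u$ from a theta leaves a tree, which extends to a spanning tree of the connected graph $G-u$. The last assertion follows because a cyclic order is determined by its triples.
\end{proof}

\begin{lemma}\label{lem:leaf}
Let $v\neq u$. Then $h\mapsto-R_v(F+h)$ is an angle function for $\sigma|_{\E_u}$, and $h\mapsto-B_v(F+h)$ is, up to a constant, an angle function for $\sigma_F$.
\end{lemma}

\begin{proof}
The rotor of $F+h$ at $u$ is $h$, and the other rotors do not depend on $h$. This proves the first claim.

For the second, start the tour of $F$ at $a\in\E_v$, and number the $k_i$ so that $\bar k_1,\dots,\bar k_d$ is the order of appearance. Consider $\beta_{(v,a)}(F+k_i)$. The chips of the edges not incident to $u$ do not depend on $i$. The chip of the edge of $k_j$ is at $k_j^+$ if $j<i$, and at $u$ if $j>i$. Hence
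\[
B_v(F+k_i)=\text{constant}+\sum_{j<i}[k_j].
\]
Therefore $B_v(F+k_{i+1})-B_v(F+k_i)=[k_i]$ for $i<d$. The same holds for $i=d$, because $[\E_u]=0$.
\end{proof}

Call the passage from $F+h$ to $F+h'$ a \emph{leaf move at $u$}. The following lemma goes back to Lov\'asz \cite{Lov}, and a refinement is used in \cite{GM}. We include the short proof.

\begin{lemma}\label{lem:conn}
Fix a vertex $v$. Any two spanning trees $T,T'$ are connected by leaf moves at vertices other than $v$.
\end{lemma}

\begin{proof}
Let $W$ be a common subtree containing $v$. We induct on the number of vertices outside $W$. The claim is clear if there is at most one. Otherwise choose edges $e\in T$ and $e'\in T'$ joining $W$ to vertices $y,y'\notin W$. If $y\neq y'$, extend $W+e+e'$ to a spanning tree. It shares a larger subtree with each of $T$ and $T'$, and induction applies. If $y=y'$, then since $G-y$ is connected, some edge $e''$ joins $W$ to a vertex outside $W\cup\{y\}$. Extend $W+e''$ to a spanning tree $T''$, and apply the previous case to $T,T''$ and to $T'',T'$.
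\end{proof}

\begin{proposition}\label{prop:block}
Let $G$ be nonseparable and let $v$ be a vertex. Let $\sigma'$ be a second ribbon structure on $G$, with torsors $\beta'_v$ and $r'_v$.
\begin{enumerate}
\item $r_v=r'_v$ if and only if $\sigma$ and $\sigma'$ agree at every vertex $u\neq v$.
\item $\beta_v=\beta'_v$ if and only if, for every theta with branch vertices $u$ and $x$ where $u\neq v$, the structures $\sigma$ and $\sigma'$ order its three paths in the same way at $x$.
\item $\beta_v=r_v$ if and only if $(G,\sigma)$ is planar.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:conn}, the difference of two potentials is constant if and only if it is constant on each set $\{F+h:h\in\E_u\}$ with $u\ne v$. By Lemma~\ref{lem:leaf}, this holds if and only if the two corresponding cyclic permutations of $\E_u$ are equal for all $u\neq v$ and all $F$. These permutations are $\sigma$ and $\sigma'$ in case (1), $\sigma_F$ and $\sigma'_F$ in case (2), and $\sigma_F$ and $\sigma$ in case (3). Now (1) is immediate, and (2) follows from Lemma~\ref{lem:outer}. Every theta has a branch vertex other than $v$, so (3) follows from Lemmas~\ref{lem:outer} and~\ref{lem:theta}.
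\end{proof}

\section{Homology and the dependence on the base vertex}\label{sec:base}

We can now decide when two given base vertices yield the same torsor.

\begin{theorem}\label{thm:base}
For vertices $v,w$ of a ribbon graph $G$, the following are equivalent:
\begin{enumerate}
\item $\beta_v=\beta_w$.
\item $r_v=r_w$.
\item For any two paths $P,P'$ from $v$ to $w$, the class of $P-P'$ in $H_1(\Sigma,\ZZ)$ is zero.
\item Every block $K$ with $v_K\ne w_K$ is planar and crosses no other block.
\end{enumerate}
\end{theorem}

The map induced by $\theta$ on $H_1(\Sigma,\ZZ)$ has finite image, so it is far from injective. The following weaker statement is enough.

\begin{lemma}\label{lem:nonzero}
A nonseparable non-planar ribbon graph has a cycle $C$ with $\theta(C)\neq0$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:theta} and~\ref{lem:outer}, there are $u$, $F$ and $h\in\E_u$ with $\sigma h\neq\sigma_Fh$. Put $T=F+h$ and $e=\overline{\sigma h}$, so that $e$ is not in $T$. Let $P$ be the path in $T$ from $e^-$ to $e^+$, and let $C$ be the cycle $P-e$. We have $[P]=[e]$ and $\chi(\bar e)-\chi(e)=2[e]-\theta(e)$. Hence \eqref{eq:tour1} gives
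\[
\theta(C)=[\xi],\qquad \xi=N_T(e,\bar e)-e .
\]
In the tour of $T$, the dart $\bar e=\sigma h$ comes immediately after $\bar h$. So $\xi$ is the sum of the darts outside $F$ that lie strictly between $\overline{\sigma h}$ and $\bar h$ in the tour of $F$. None of these darts has tail $u$. At least one has head $u$, namely $\overline{\sigma_Fh}$. Thus $\partial\xi\neq0$. The chain $\xi$ has coefficients in $\{0,\pm1\}$ and its support avoids $T$, so $[\xi]\ne0$ by Lemma~\ref{lem:cut}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
Every path lies in a spanning tree. By Theorem~\ref{thm:recip}, each of (1) and (2) is therefore equivalent to the condition
\begin{equation}\label{eq:star}
\theta(P-P')=0\quad\text{for all paths $P,P'$ from $v$ to $w$.}
\end{equation}
By Lemma~\ref{lem:hom}, (3) implies \eqref{eq:star}.

Assume \eqref{eq:star}. Let $K$ be a block with $v_K\neq w_K$, and let $C$ be a cycle in $K$. Choose two disjoint paths in $K$ from $\{v_K,w_K\}$ to $C$, each meeting $C$ only at its end. Join them by either arc of $C$, and prolong to $v$ and $w$. This produces two paths from $v$ to $w$ with difference $\pm C$. Hence $[\nu(C)]=\theta(C)=0$ for every cycle $C$ in $K$.

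Applying $\pi_K$ and Lemma~\ref{lem:nonzero} shows that $K$ is planar. Next let $H$ be another block meeting $K$ at $c$, and let $p,p'$ be distinct darts of $K$ at $c$. Choose a cycle $C$ entering $c$ along $\bar p$ and leaving along $p'$. Then $[I_H(p,p')]=\pi_H[\nu(C)]=0$, so $I_H(p,p')$ is trivial by Lemma~\ref{lem:star}(1). This proves (4).

Finally assume (4). The chain $P-P'$ is a sum of cycles lying in blocks $K$ with $v_K\neq w_K$. Such a cycle has intersection number zero with each cycle of $K$, since $K$ is planar and \eqref{eq:int} can be computed within $K$. By \eqref{eq:int2}, it also has intersection number zero with each cycle of any other block. It is therefore zero in $H_1(\Sigma,\ZZ)$, which proves (3).
\end{proof}

\section{Equalities between Bernardi and rotor-routing torsors}\label{sec:compare}

We now determine when $\beta_v=r_w$, first for a single block and then in general.

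\subsection{The nonseparable case}

A \emph{$\{v,w\}$-bridge} of $G$ is either an edge joining $v$ and $w$, or a component of $G-\{v,w\}$ together with the edges joining it to $v$ and $w$. If $G$ is nonseparable, each bridge contains a path from $v$ to $w$.

\begin{theorem}\label{thm:nonsep}
Let $v,w$ be vertices, possibly equal, of a nonseparable ribbon graph $G$. Then $\beta_v=r_w$ if and only if every twisted theta in $G$ has branch vertices $v$ and $w$.
\end{theorem}

\begin{proof}
Suppose $\beta_v=r_w$, and let $u\notin\{v,w\}$. By Lemma~\ref{lem:leaf}, $\sigma_F=\sigma|_{\E_u}$ for all $F$. By Lemma~\ref{lem:outer}, $u$ is not a branch vertex of a twisted theta.

Conversely, suppose the condition on thetas holds. If $G$ is planar, then $\beta_v=r_v=r_w$ by Proposition~\ref{prop:block}(3) and Theorem~\ref{thm:base}. So assume that $G$ is not planar; then $v\neq w$ by Lemma~\ref{lem:theta}. We will make $G$ planar by changing the cyclic order at $w$, without changing $\beta_v$ or $r_w$. We use the following consequence of the hypothesis.

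\begin{itemize}
\item[$(*)$] Let $C$ be a cycle and $z\notin\{v,w\}$ a vertex of $C$. Consider paths which start at another vertex of $C$, end at $z$, and otherwise avoid $C$. Two such paths with the same last dart start on the same side of $C$.
\end{itemize}
Indeed, otherwise one of the two paths would form with $C$ a twisted theta with branch vertex $z$.

\medskip

\noindent\textbf{Step 1:} \emph{The three paths of a twisted theta lie in three different $\{v,w\}$-bridges.}

If not, a path $Q$ in $G-\{v,w\}$ joins the interiors of two of them and otherwise avoids the theta. Label the three paths so that $Q$ runs from $y\in P_2$ to $z\in P_1$, and put $C=P_1\cup P_3$. The ends of $P_2$ lie on opposite sides of $C$. Follow $P_2$ to $y$, from $v$ or from $w$, and then follow $Q$. The two resulting paths contradict $(*)$.

\medskip

\noindent\textbf{Step 2:} \emph{The darts at $v$ of each bridge $L$ are consecutive, and likewise at $w$.}

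Otherwise, by symmetry, there are darts $p,q,p',q'$ in this cyclic order at $v$, with $p,p'$ in $L$ and $q,q'$ not in $L$. Then $L$ is not a single edge, so $p$ and $p'$ lie on a cycle $C$ in $L-w$. Choose a path $Q$ in $L-v$ from $w$ to $C$, meeting $C$ only at its end $z$. Extend each of $q$ and $q'$ to a path from $v$ to $w$ in its own bridge, and then follow $Q$. The two resulting paths contradict $(*)$.

\medskip

\noindent\textbf{Step 3:} \emph{Rearranging the bridges.}

By Step 2, the bridges are cyclically ordered at $v$ and at $w$. Form $\sigma'$ by permuting the intervals of darts at $w$, keeping the order within each, so that the bridges appear in the order opposite to that at $v$. Then $\sigma$ and $\sigma'$ agree on the union of any two bridges.

If a theta has edges in more than one bridge, then each of these bridges contains darts of the theta at both $v$ and $w$, since a theta is nonseparable. So every theta either lies in the union of two bridges, or has branch vertices $v,w$ and paths in three different bridges. A theta of the first kind is planar for $\sigma$ by Step 1, and hence for $\sigma'$. A theta of the second kind is planar for $\sigma'$ by construction. Thus $(G,\sigma')$ is planar by Lemma~\ref{lem:theta}, and so $\beta'_v=r'_w$.

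Since $\sigma$ and $\sigma'$ differ only at $w$, we have $r'_w=r_w$. A theta with branch vertices $w$ and $u\neq v$ is of the first kind, so $\beta'_v=\beta_v$ by Proposition~\ref{prop:block}(2). Therefore $\beta_v=r_w$.
\end{proof}

\begin{corollary}\label{cor:count}
Let $G$ be a nonseparable ribbon graph with $n$ vertices. The number of distinct actions among the $\beta_v$ and $r_v$ is
\begin{itemize}
\item $1$ if $G$ is planar;
\item $2n-2$ if $G$ is not planar and all its twisted thetas have the same pair of branch vertices;
\item $2n$ otherwise.
\end{itemize}
\end{corollary}

\begin{proof}
The planar case was noted above. If $G$ is not planar, Theorem~\ref{thm:base} shows that the $\beta_v$ are pairwise distinct, as are the $r_v$. By Theorem~\ref{thm:nonsep}, there are equalities between the two families only in the second case. They are $\beta_v=r_w$ and $\beta_w=r_v$, where $v,w$ are the common branch vertices.
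\end{proof}

\subsection{The general case}

For a block $K$, put $\psi_K=\pi_K\circ\psi$. On the darts of $K$ it gives angle functions for the induced ribbon structure, and we use these to define the potentials $B^K_x$ and $R^K_x$ of $K$. If $u\notin K$, then $\psi_K$ is constant on $\E_u$. If another block $H$ meets $K$ at $c$, and $p,p'$ are distinct darts of $H$ at $c$, then
\begin{equation}\label{eq:psiK}
\psi_K(p')-\psi_K(p)=[I_K(p,p')].
\end{equation}
In this situation, for $y\in V(H)$ and $T_H\in S(H)$, define $\e_{H,K}(y,T_H)\in\Pic^0(K)$ as follows. It is $0$ if $y=c$. Otherwise it is $\psi_K(p)$, where $p$ is the first dart of the path in $T_H$ from $c$ to $y$.

\begin{lemma}\label{lem:blocks}
For every vertex $v$ and block $K$,
\begin{align*}
\pi_KB_v(T)&\equiv B^K_{v_K}(T_K)+\sum_H\e_{H,K}(v_H,T_H),\\
\pi_KR_v(T)&\equiv R^K_{v_K}(T_K)-\sum_H\e_{H,K}(v_H,T_H),
\end{align*}
where $H$ runs over the other blocks that meet $K$.
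\end{lemma}

\begin{proof}
If $v\in K$, every term of the sum is zero. If $v\notin K$, the sum equals $\psi_K(p)$, where $p$ is the first dart of the path in $T$ from $v_K$ to $v$.

The rotors at the vertices of $K-v_K$ are those of $T_K$ rooted at $v_K$. If $v\notin K$, the rotor at $v_K$ is $p$. Rotors at vertices outside $K$ contribute constants to $\pi_KR_v$. This proves the second formula.

Fix $a\in\E_v$. Deleting the darts outside $K$ from the tour of $T$ started at $a$ leaves the tour of $T_K$, started at some dart $a'$ at $v_K$. Each other block is collapsed to a point by $\pi_K$, and has a fixed number of edges outside $T$. Hence
\[
\pi_KB_v(T)\equiv[\beta^K_{(v_K,a')}(T_K)]=B^K_{v_K}(T_K)+\psi_K(a')-\pi_K[a'].
\]
If $v\in K$, then $a'$ does not depend on $T$. Otherwise the tour first reaches $v_K$ along $\bar p$, so $a'$ is the first dart of $K$ after $p$. In that case $\psi_K(a')-\pi_K[a']=\psi_K(p)$.
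\end{proof}

The splitting of $\Pic^0(G)$ at a cut vertex also plays a central role in \cite{Ding}. The factor $2$ in Case 2 below appears there as well.

\begin{theorem}\label{thm:general}
Let $v,w$ be vertices, possibly equal, of a ribbon graph $G$. Then $\beta_v=r_w$ if and only if both of the following hold.
\begin{enumerate}
\item[(A)] For every block $K$, every twisted theta in $K$ has branch vertices $v_K$ and $w_K$. (In particular, $K$ is planar if $v_K=w_K$.)
\item[(B)] Whenever a block $H$ crosses a block $K$ at a vertex $c$, we have $v_H=w_H$. If moreover $v_H\neq c$, then $H$ bisects $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $B_v-R_w$ is constant if and only if all its images under the $\pi_K$ are. By Lemma~\ref{lem:blocks},
\[
\pi_K(B_v-R_w)(T)\equiv\bigl(B^K_{v_K}-R^K_{w_K}\bigr)(T_K)+\sum_H\Phi_{H,K}(T_H),
\]
where $\Phi_{H,K}(T_H)=\e_{H,K}(v_H,T_H)+\e_{H,K}(w_H,T_H)$. The trees in different blocks vary independently, so this sum is constant if and only if each term is. By Theorem~\ref{thm:nonsep}, the first term is constant for all $K$ exactly when (A) holds.

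Fix $H$ and $K$ meeting at $c$, and let $\lambda$ be the restriction of $\psi_K$ to the darts of $H$ at $c$. By \eqref{eq:psiK} and Lemma~\ref{lem:star}, $\lambda$ is constant if and only if $H$ does not cross $K$, and $2\lambda$ is constant if and only if $H$ bisects $K$. For each dart $p$ of $H$ at $c$, there is a spanning tree $T_p$ of $H$ in which $c$ is a leaf attached by $p$. We consider four cases.

\medskip

\noindent\textbf{Case 1:} $v_H=w_H=c$. Then $\Phi_{H,K}=0$.

\medskip

\noindent\textbf{Case 2:} $v_H=w_H\ne c$. The values of $\Phi_{H,K}$ are those of $2\lambda$. So it is constant if and only if $H$ bisects $K$.

\medskip

\noindent\textbf{Case 3:} Exactly one of $v_H,w_H$ equals $c$. The values of $\Phi_{H,K}$ are those of $\lambda$. So it is constant if and only if $H$ does not cross $K$.

\medskip

\noindent\textbf{Case 4:} $v_H$, $w_H$ and $c$ are distinct. If $\lambda$ is constant, so is $\Phi_{H,K}$. Suppose it is not. Split $c$ into two vertices $c'$ and $c''$, giving $c'$ the darts of one nonempty level set of $\lambda$ and $c''$ the remaining darts. No single vertex separates $\{c',c''\}$ from $\{v_H,w_H\}$. For $c'$ and $c''$ this holds because $H-c$ is connected, and for any other vertex $x$ it holds because $H-x$ is connected. By Menger's theorem, two disjoint paths join these two sets.

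Back in $H$, they form a path from $v_H$ to $w_H$ through $c$, whose two darts $p,p'$ at $c$ satisfy $\lambda(p)\neq\lambda(p')$. On a spanning tree containing this path, $\Phi_{H,K}$ equals $\lambda(p)+\lambda(p')$. On $T_p$ it equals $2\lambda(p)$. So in this case too, $\Phi_{H,K}$ is constant if and only if $H$ does not cross $K$.

\medskip

Together, the four cases say that all the $\Phi_{H,K}$ are constant exactly when (B) holds.
\end{proof}

Taking $v=w$ answers the question behind the conjecture of Baker and Wang, both at one vertex and at all vertices, with no restriction on multiple edges.

\begin{corollary}\label{cor:conj}
Let $G$ be a ribbon graph.
\begin{enumerate}
\item For a given vertex $v$, we have $\beta_v=r_v$ if and only if every block is planar, and $H$ bisects $K$ whenever $H$ crosses $K$ at a vertex other than $v_H$.
\item We have $\beta_v=r_v$ for all $v$ if and only if every block is planar and any two blocks that cross bisect each other.
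\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is Theorem~\ref{thm:general} with $v=w$. For (2), if $H$ crosses $K$ at $c$, apply (1) with $v$ in $H-c$ and with $v$ in $K-c$. The converse is immediate from (1).
\end{proof}

In a simple graph, a block cannot both cross and bisect another. The condition in (2) then says that the blocks are planar and do not cross, so the intersection form vanishes and $G$ is planar. This is the theorem of \cite{Ding,SW}. On the other hand, any number of $2$-cycles sharing one vertex satisfy (2) for every ribbon structure, and such ribbon graphs have arbitrarily large genus.

\section{Recovering the ribbon structure and the genus}\label{sec:torelli}

Finally, we fix the graph $G$ and ask how much of the ribbon structure the torsors remember. The idea of reading cyclic orders off the rotor-routing action is due to McDonough \cite{McD}. Primes indicate objects attached to a second ribbon structure $\sigma'$.

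\begin{theorem}\label{thm:torelli}
For ribbon structures $\sigma,\sigma'$ on a graph $G$, the following are equivalent:
\begin{enumerate}
\item $\beta_v=\beta'_v$ for all $v$.
\item $r_v=r'_v$ for all $v$.
\item $\sigma$ and $\sigma'$ induce the same ribbon structure on each block, and
\[
[I_K(p,p')]=[I'_K(p,p')]\quad\text{in }\Pic^0(K)
\]
whenever distinct blocks $H,K$ meet at a vertex $c$ and $p,p'$ are distinct darts of $H$ at $c$.
\end{enumerate}
Suppose that no two parallel edges are incident to a cut vertex, as is the case if $G$ is simple or nonseparable. Then these conditions are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item $\sigma$ and $\sigma'$ induce the same ribbon structure on each block, and the same intersection form on $Z_1(G)$.
\end{enumerate}
In particular, under this hypothesis the Bernardi torsors determine the genus.
\end{theorem}

\begin{proof}
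Apply Lemma~\ref{lem:blocks} to both structures, and separate variables as in the proof of Theorem~\ref{thm:general}. Condition (1) becomes the conjunction of two statements:
\begin{itemize}
\item $B^K_x\equiv (B')^K_x$ for every block $K$ and every vertex $x$ of $K$;
\item $\psi_K-\psi'_K$ is constant on the darts of $H$ at $c$, whenever distinct blocks $H$ and $K$ meet at $c$.
\end{itemize}
Condition (2) becomes the same pair of statements with $R$ in place of $B$. By \eqref{eq:psiK}, the second statement is the second half of (3).

For $R$, the first statement is equivalent to the first half of (3) by Proposition~\ref{prop:block}(1). For $B$, note that any three darts of $K$ at a vertex extend to a theta in $K$, by Lemma~\ref{lem:outer}. Proposition~\ref{prop:block}(2), applied with a base vertex different from the other branch vertex, shows that $\sigma$ and $\sigma'$ order these three darts in the same way. The converse is trivial. So (1), (2) and (3) are equivalent.

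Now assume the hypothesis on parallel edges, and suppose that $\sigma$ and $\sigma'$ agree on each block. Then the two intersection forms agree on pairs of cycles in one block. Put $I=I_K(p,p')$ and $I'=I'_K(p,p')$. The darts of $K$ at $c$ have distinct heads. By Lemma~\ref{lem:star}, $[I]=[I']$ therefore holds if and only if $\mathbf 1_I-\mathbf 1_{I'}$ is constant on the darts of $K$ at $c$. By \eqref{eq:int2}, this holds for all $p,p'$ exactly when the two forms agree on pairs of cycles from $H$ and $K$. Thus (3) is equivalent to (4). The genus is half the rank of the intersection form.
\end{proof}

With more connectivity, one or two base vertices are enough.

\begin{corollary}\label{cor:torelli}
If $G$ is nonseparable and $v\neq w$, then $\beta_v$ and $\beta_w$ together determine the ribbon structure. If $G$ is simple and $3$-connected, then any single $\beta_v$ determines it.
\end{corollary}

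\begin{proof}
Three darts at a vertex $x$ extend to a theta, whose other branch vertex $u$ differs from at least one of $v$ and $w$. So their cyclic order is determined, by Proposition~\ref{prop:block}(2). If $G$ is simple and $3$-connected, the three heads are distinct, and we may label them $y_1,y_2,y_3$ with $y_2\ne v$. The $2$-connected graph $G-x$ has a path from $y_1$ to $y_3$ through $y_2$, so we can take $u=y_2$.
\end{proof}

By contrast, $r_v$ never depends on the cyclic order at $v$. We end by showing that the hypothesis on parallel edges in Theorem~\ref{thm:torelli} is needed.

\begin{example}\label{ex:genus}
Let $G$ have vertices $x,c,y$, edges $p_i$ between $x$ and $c$, and edges $q_i$ between $c$ and $y$, where $i\in\ZZ/4\ZZ$. For $s\in\{0,2\}$, let $\sigma_s$ be given by the cyclic orders
\begin{gather*}
x:\ (p_0\ p_1\ p_3\ p_2),\qquad y:\ (q_0\ q_1\ q_3\ q_2),\\
c:\ (p_0\ q_s\ p_1\ q_{s+1}\ p_2\ q_{s+2}\ p_3\ q_{s+3}).
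\end{gather*}
The two structures agree on both blocks. At $c$, the number of edges of one block between two given edges of the other does not depend on $s$, and all edges of a block are parallel. So Theorem~\ref{thm:torelli}(3) holds, and $\sigma_0$ and $\sigma_2$ have the same $\beta_v$ and the same $r_v$ for every $v$.

For rotor-routing this is easy to see directly. With sink $x$, a chip at $c$ makes one round trip to $y$ and then leaves along the next $p_i$, and it does not matter which $q_j$ carried it to $y$. Sink $y$ is symmetric, and with sink $c$ the order at $c$ is never used.

Let $\gamma$ be the cyclic permutation $(0\ 1\ 3\ 2)$. A face which leaves $x$ along $p_i$ next leaves $x$ along $p_j$, where $j=\gamma\bigl(\gamma(i+s)-s+1\bigr)$, and every face passes through $x$. The permutation $i\mapsto j$ is $(0)(1)(2\ 3)$ for $s=0$, and $(0\ 2\ 1\ 3)$ for $s=2$. So there are three faces in the first case and one in the second. By Euler's formula, $\sigma_0$ has genus $2$ and $\sigma_2$ has genus $3$.

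Double edges already suffice for this phenomenon. Split $x$ into two vertices joined by a new edge, one carrying the consecutive edges $p_2,p_0$ and the other $p_1,p_3$, and split $y$ in the same way. This does not change the two surfaces. Theorem~\ref{thm:torelli}(3) still holds, because $p_i$ remains parallel to $p_{i+2}$ and $q_i$ to $q_{i+2}$.
\end{example}

\end{document}
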